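\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{array}
\usepackage{hyperref}
\newcolumntype{C}[1]{>{\centering\arraybackslash}m{#1}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Linearity of images of multilinear graded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
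We show that the image of a multilinear graded polynomial on the canonically graded matrix algebra $M_n(K)$ need not be a vector space, answering a question of da~Silva--Yasumura. Examples exist over every field, for every $n\geq 3$ that is not a power of the characteristic. In particular, the graded L'vov--Kaplansky conjecture of Centrone--de~Mello fails over $\Q$ for every odd prime. Over an algebraically closed field of characteristic zero we treat all group gradings on $M_n(K)$. Every image is a vector space if the identity component is $K\times K$, the question is equivalent to the ungraded conjecture if the identity component is simple, and in all other cases some image is not even Zariski-closed.
\end{abstract}
\maketitle

\section{Introduction}

Consider a multilinear polynomial $f=\sum_{\pi\in S_m}c_\pi x_{\pi(1)}\cdots x_{\pi(m)}$ in noncommuting variables over a field $K$. The L'vov--Kaplansky conjecture \cite[Problem~1.98]{Dn} asserts that the set of values of $f$ on $M_n(K)$ is a vector space. Kanel-Belov--Malev--Rowen proved it for $n=2$ over quadratically closed fields \cite{KMR12} and obtained partial results for $n=3$ \cite{KMR16}. Vitas recently proved it over $\mathbb C$ when $n$ is large compared with $m$ \cite{Vit26}. See \cite{KMRY20} for a survey.

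Much of this work evaluates $f$ on matrices that are homogeneous for a grading, and Gargate--de~Mello reformulated the conjecture in such terms \cite{GM22}. The basic example is the \textit{canonical grading} by $\Z/n$, in which the matrix unit $e_{ij}$ has degree $j-i$. In a \textit{graded} polynomial, each variable ranges over one homogeneous component. We call a grading \textit{linear} if the image of every multilinear graded polynomial is a vector space.

Centrone--de~Mello \cite{CM23} studied the canonical grading for $n$ prime. They determined the possible spans of images over $\Q$, conjectured that every image is one of the subspaces on their list, and proved this for $n=2$ over quadratically closed fields. Da~Silva--Yasumura \cite{SY26} showed that, in characteristic prime to $n$, every shift-invariant space of diagonal matrices is an image. The list is therefore too short when the $n$-th cyclotomic polynomial is reducible over $K$. Their examples are all vector spaces and leave the conjecture over $\Q$ open. They asked whether the image is always a vector space, and confirmed this for three variables of degree $1$ on $M_3(K)$, when $K$ contains a primitive cube root of unity. Related results for upper triangular matrices appear in \cite{FK23}, and in \cite{Fag23}, where nonlinear images are obtained with the help of an involution.

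We answer the question in the negative. The canonical grading is not linear for any $n\geq 3$ that is not a power of the characteristic (Theorem~\ref{thm:canonical}). Over an algebraically closed field of characteristic zero we also treat arbitrary group gradings on $M_n(K)$. The answer depends only on the identity component, as the following table shows.

\begin{center}
\begin{tabular}{C{2.2cm}|C{2.6cm}|C{2.7cm}|C{3.5cm}|C{2.5cm}}
Identity component & $K\times K$ & $K$ or $M_2(K)$ & $M_k(K)$, $k\geq 3$ & Any other\\[0.3em]
\hline
Is the grading linear?
& Yes\newline Proposition~\ref{prop:two}
& Yes\newline Proposition~\ref{prop:simple} and \cite{KMR12}
& Equivalent to the ungraded conjecture for $M_k(K)$\newline Proposition~\ref{prop:simple}
& No\newline Theorem~\ref{thm:general}
\end{tabular}
\end{center}

Thus, over such fields, the ungraded conjecture is all that remains of the graded problem. Our results do not decide the ungraded conjecture.

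\subsection{Structure of the paper}
We begin with a small example. On the canonically graded algebra $M_3(\R)$, let
\[
f\coloneqq [z_1,z_1'][z_2,z_2'],\qquad \deg z_i=1,\quad \deg z_i'=-1.
\]
Each commutator ranges over the traceless diagonal matrices, so the values of $f$ are the products of two such matrices. They include $\diag(1,1,0)$ and its two shifts, which add up to $2I$. However, $I$ is not a value: the equations $a+b+c=0$ and $a^{-1}+b^{-1}+c^{-1}=0$ force $a^2+b^2+c^2=0$.

This obstruction disappears over $\mathbb C$. There we use the bilinear map
\begin{equation}\label{eq:model}
\big((x_0,x_1),(y_0,y_1)\big)\longmapsto (x_0y_0,\;x_1y_0,\;x_0y_1).
\end{equation}
The point $(0,1,1)$ is not a value of \eqref{eq:model}, although it is the limit of the values at $((\epsilon,1),(1,\epsilon^{-1}))$ as $\epsilon\to0$. We want the coordinates in \eqref{eq:model} to be components of matrices. A polynomial has no direct access to such components, but it can recover them up to a scalar factor that depends on auxiliary variables. This factor does not change the image. We develop this technique in Section~\ref{section:realizing}.

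In Section~\ref{section:canonical} we apply it to the canonical grading, using generalizations of the two examples above. We also show that images can be very far from linear: an image can span the $n$-dimensional space of diagonal matrices and have dimension at most $\lceil\log_2n\rceil+1$.

In Section~\ref{section:general} we consider arbitrary gradings. To realize \eqref{eq:model}, we need three orthogonal projections of the identity component that are accessible to graded polynomials. We construct them whenever the identity component is neither simple nor two-dimensional, and we treat these two cases directly.

\subsection{AI use disclosure}
The arguments and text of this paper were produced by Claude (Anthropic). No proof relies on a computer calculation.

\section{Realizing multilinear maps}\label{section:realizing}

The counterexamples in Sections~\ref{section:canonical} and~\ref{section:general} are built in three steps.
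\begin{enumerate}
\item We choose a multilinear map between abstract vector spaces whose image is not a subspace.
\item We identify its inputs with quotients of the identity component, and its target with a subspace of the identity component.
\item We multiply the resulting map by a central polynomial in new variables, and show that the product is a graded polynomial.
\end{enumerate}
This section provides the third step.

\subsection{Graded polynomials and their images}
Let $\Gamma$ be a group with identity $e$, and let $A=M_n(K)=\bigoplus_{\gamma\in\Gamma}A_\gamma$ be a grading, so that $A_\gamma A_\delta\subseteq A_{\gamma\delta}$. The identity matrix $I$ lies in $A_e$.

\begin{defn}
A \textit{multilinear graded polynomial of degree $\delta$} is a multilinear polynomial $f(x_1,\dots,x_m)$, together with degrees $\deg x_i\in\Gamma$, such that each monomial occurring in $f$ has degree $\delta$. Its \textit{image} is
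\[
\Im f\coloneqq\{f(a_1,\dots,a_m)\mid a_i\in A_{\deg x_i}\}\subseteq A_\delta.
\]
We call $f$ \textit{central} if its values are scalar matrices and are not all zero. We also regard the constant $1$ as central.
\end{defn}

If $\Gamma$ is abelian, all the monomials automatically have the same degree. For general $\Gamma$, suppose that a multilinear polynomial in graded variables takes all its values in $A_e$. Deleting the monomials of degree different from $e$ does not change these values, so we may treat it as a graded polynomial of degree $e$.

\begin{defn}
Let $m\geq1$. A multilinear map $F:A_e^m\to A_e$ is \textit{realizable} if there are a central multilinear graded polynomial $c(\underline y)$ and a multilinear graded polynomial $f(x_1,\dots,x_m,\underline y)$ of degree $e$, with $\deg x_i=e$, such that
\[
f(a_1,\dots,a_m,\underline b)=c(\underline b)\,F(a_1,\dots,a_m)
\]
for all arguments of the prescribed degrees. We then say that $(f,c)$ \textit{realizes} $F$.
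\end{defn}

\begin{lemma}\label{lemma:realizable}
If $(f,c)$ realizes $F$, then $\Im f=\Im F$. Realizable maps are closed under linear combinations, under products in disjoint sets of arguments, and under substitution.
\end{lemma}
\begin{proof}
The polynomial $c$ takes the value $I$, and $\Im F$ is closed under scalar multiplication. This gives the first statement.

Let $(f,c)$ and $(f',c')$ realize $F$ and $F'$, with disjoint auxiliary variables. The polynomials $\alpha c'f+\alpha'cf'$, $ff'$ and $f|_{x_i=f'}$ realize the linear combination, the product and the substitution, respectively. In each case the central factor is $cc'$.
\end{proof}

The next lemma is well known; see \cite{Mal14} and \cite[Section~1]{KMRY20}. We include its short proof.

\begin{lemma}\label{lemma:plane}
If the image of a multilinear map $F$ spans a space of dimension at most $2$, then it is a vector space.
\end{lemma}
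\begin{proof}
We may assume that the span has dimension $2$. Among the pairs of tuples $a,a'$ for which $F(a),F(a')$ are linearly independent, choose one that differs in the fewest positions, say the first $r$. Let $a''\neq a,a'$ be a tuple that agrees with $a$ or with $a'$ in each position. By minimality, $F(a'')$ is a multiple of both $F(a)$ and $F(a')$, so it is zero. Hence
\[
F(\alpha a_1+\beta a_1',\,a_2+a_2',\dots,a_r+a_r',\,a_{r+1},\dots,a_m)=\alpha F(a)+\beta F(a')
\]
for all $\alpha,\beta\in K$.
\end{proof}

\subsection{Cyclic words}
In this subsection $K$ is arbitrary and $A$ has the canonical grading. We index rows and columns by $\Z/n$, and for $z\in A_g$ we write $z(i)$ for the entry in position $(i,i+g)$.

Let $C\coloneqq\sum_ie_{i,i+1}$. Conjugation by $C$ acts on the diagonal matrices $A_0$ by the \textit{shift} $\sigma$, where $(\sigma x)(i)=x(i+1)$. A multilinear map $F:A_0^m\to A_0$ is \textit{equivariant} if $F(\sigma x_1,\dots,\sigma x_m)=\sigma F(x_1,\dots,x_m)$.

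Our central factor is the sum of the cyclic rotations of a word. Such sums appear in Brand\~ao's description of graded central polynomials \cite{Bra08}, and their twists by characters are the polynomials used in \cite{SY26}. We insert further variables into these words.

\begin{prop}\label{prop:cyclic}
Every equivariant multilinear map $F:A_0^m\to A_0$ is realizable. Conversely, the image of a multilinear graded polynomial of degree $0$ is the image of such a map.
\end{prop}
\begin{proof}
Let $z_1,\dots,z_n$ be variables of degree $1$, with subscripts read modulo $n$, and set
\[
c\coloneqq\sum_{k\in\Z/n}z_{k+1}z_{k+2}\cdots z_{k+n}.
\]
For an evaluation of the $z_j$, put $\mu(i)\coloneqq\prod_{j=1}^nz_j(i+j-1)$. The $k$-th summand of $c$ is diagonal, with $i$-th entry $\mu(i-k)$. Thus $c=\big(\sum_i\mu(i)\big)I$. At $z_j=e_{j-1,j}$ the value is $I$, so $c$ is central.

For $\underline a\in\{0,\dots,n-1\}^m$, let $P_{\underline a}$ be obtained from $c$ by inserting, in every summand, a variable $x_l$ of degree $0$ after the first $a_l$ letters $z$, for $l=1,\dots,m$. Variables inserted at the same place may be put in any order. The $i$-th entry of the $k$-th summand is now $\mu(i-k)\prod_lx_l(i+a_l)$. Therefore
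\begin{equation}\label{eq:Pa}
P_{\underline a}(i)=\Big(\sum_j\mu(j)\Big)\prod_{l=1}^mx_l(i+a_l).
\end{equation}
By multilinearity there are $\varphi_{\underline a}\in K$ with $F(x_1,\dots,x_m)(0)=\sum_{\underline a}\varphi_{\underline a}\prod_lx_l(a_l)$. Equivariance gives
\[
F(x_1,\dots,x_m)(i)=\sum_{\underline a}\varphi_{\underline a}\prod_{l=1}^mx_l(i+a_l).
\]
Comparing with \eqref{eq:Pa}, we see that $\big(\sum_{\underline a}\varphi_{\underline a}P_{\underline a},\,c\big)$ realizes $F$.

Conversely, let $f$ have degree $0$ and variables of degrees $g_1,\dots,g_m$. Since $A_g=A_0C^g$, the map $(x_1,\dots,x_m)\mapsto f(x_1C^{g_1},\dots,x_mC^{g_m})$ on $A_0^m$ has the same image as $f$. It is equivariant because $f$ commutes with conjugation by $C$.
\end{proof}

Letting $t$ act by $\sigma$, we identify $A_0$ with the $K[t]$-module $K[t]/(t^n-1)$. For every divisor $g$ of $t^n-1$, the module $K[t]/(g)$ is isomorphic both to a quotient and to a submodule of $A_0$.

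\begin{cor}\label{cor:modules}
Let $U_1,\dots,U_m$ be quotient modules of $A_0$, and let $F:U_1\times\dots\times U_m\to A_0$ be a multilinear map with $F(tu_1,\dots,tu_m)=tF(u_1,\dots,u_m)$. Then $\Im F$ is the image of a multilinear graded polynomial in $m+n$ variables.
\end{cor}
\begin{proof}
Compose $F$ with the surjections $A_0\to U_l$, and apply the construction of Proposition~\ref{prop:cyclic} and Lemma~\ref{lemma:realizable}.
\end{proof}

\subsection{Dual bases}\label{subsection:dual}
Now let $K$ be algebraically closed of characteristic zero, and let the grading be arbitrary.

If $a\in A_\gamma$ with $\gamma\neq e$, then left multiplication by $a$ sends each $A_\delta$ into the different component $A_{\gamma\delta}$. Its trace $n\tr(a)$ is therefore zero. It follows that the nondegenerate form $\tr(ab)$ restricts to a perfect pairing between $A_\gamma$ and $A_{\gamma^{-1}}$, for every $\gamma\in\Gamma$. Choose a basis $(b_j)$ of $A_\gamma$, let $(b_j^*)$ be the dual basis of $A_{\gamma^{-1}}$, and define
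\[
E_\gamma:A_e\to A_e,\qquad E_\gamma(a)\coloneqq\sum_jb_j\,a\,b_j^*.
\]
This operator does not depend on the choice of basis. The same holds for the corresponding sum over a basis of all of $A$. Computing that sum with matrix units gives
\begin{equation}\label{eq:sumE}
\sum_\gamma E_\gamma(a)=\tr(a)I.
\end{equation}

We use the following theorem of Formanek, which was conjectured by Regev.

\begin{theorem}[\cite{For87}]\label{thm:formanek}
Let $N=n^2$. In characteristic zero there is a multilinear polynomial $R(u_1,\dots,u_N,v_1,\dots,v_N)$, alternating in the $u_j$ and in the $v_j$, whose values on $M_n(K)$ are scalar and not all zero.
\end{theorem}

The passage from $R$ to a dual basis in the next proof goes back to Razmyslov \cite{Raz73}.

\begin{prop}\label{prop:dual}
Each operator $E_\gamma$ is realizable.
\end{prop}
\begin{proof}
Write the values of $R$ as $\rho I$, where $\rho$ is a multilinear form. By multilinearity, $\rho$ is nonzero at some tuple of homogeneous matrices. Give the variables the degrees of these matrices. Then $R$ is a central graded polynomial. Since $R$ is alternating, the chosen values of $u_1,\dots,u_N$ form a homogeneous basis of $A$.

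For each $j$, write $R=\sum_kp_{jk}u_jq_{jk}$, where $p_{jk}$ and $q_{jk}$ are scalar multiples of monomials in the other variables, and set $R_j\coloneqq\sum_kq_{jk}p_{jk}$. At any evaluation,
\[
\tr(u_iR_j)=\tr\big(R|_{u_j=u_i}\big)=n\rho\,\delta_{ij}.
\]
Thus $R_j=n\rho\,u_j^*$ whenever $u_1,\dots,u_N$ is a basis of $A$. For such graded evaluations, and for $x\in A_e$, we obtain
\begin{equation}\label{eq:dual}
\frac1n\sum_{j\,:\,\deg u_j=\gamma}u_j\,x\,R_j=\rho\,E_\gamma(x).
\end{equation}
The graded evaluations at which the $u_j$ form a basis are a nonempty Zariski-open subset of all graded evaluations. Hence \eqref{eq:dual} always holds. Its left-hand side is a multilinear polynomial in $x$ and the variables of $R$, so it realizes $E_\gamma$.
\end{proof}

\begin{cor}\label{cor:algebra}
The realizable linear operators on $A_e$ form a unital algebra $\mathcal E$. It contains every $E_\gamma$, as well as the projection $\tau(a)\coloneqq\frac1n\tr(a)I$.
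\end{cor}
\begin{proof}
Combine Lemma~\ref{lemma:realizable}, Proposition~\ref{prop:dual} and \eqref{eq:sumE}.
\end{proof}

\section{The canonical grading}\label{section:canonical}

We first compute the images of two bilinear maps over an arbitrary field $K$. The first generalizes \eqref{eq:model}.

\begin{lemma}\label{lemma:Phi}
Let $U$ and $V$ be finite-dimensional vector spaces with $\dim U\geq2$ and $\dim V\geq1$, and let $\lambda:U\to K$ be a nonzero linear form. The bilinear map
\[
\Phi:U\times(K\oplus V)\to U\oplus V,\qquad \Phi\big(u,(\beta,v)\big)\coloneqq\big(\beta u,\,\lambda(u)v\big)
\]
has image
\[
\{(u,v)\mid\lambda(u)\neq0\}\;\cup\;(U\oplus0)\;\cup\;(0\oplus V).
\]
This is a proper subset of $U\oplus V$ that spans it. If $K$ is infinite, it is dense and not closed in the Zariski topology.
\end{lemma}
\begin{proof}
Choose $u_0$ with $\lambda(u_0)=1$. If $\lambda(u)\neq0$, then $(u,v)=\Phi(u,(1,v/\lambda(u)))$. Moreover, $(u,0)=\Phi(u,(1,0))$ and $(0,v)=\Phi(u_0,(0,v))$ for all $u$ and $v$.

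Conversely, suppose that the first coordinate $\beta u$ of a value is a nonzero element of $\ker\lambda$. Then $\lambda(u)=0$, so the second coordinate is zero. This proves the formula for the image. The other statements follow because $\ker\lambda$ and $V$ are nonzero.
\end{proof}

The second map is needed when $A_0$ has too few submodules for Lemma~\ref{lemma:Phi} to apply.

\begin{lemma}\label{lemma:Psi}
Let $n$ be an odd prime different from the characteristic, and suppose that $h=1+t+\dots+t^{n-1}$ is irreducible over $K$. Let $L=K[t]/(h)=K(\zeta)$, where $\zeta$ is the class of $t$. Let $y\mapsto\bar y$ and $\theta$ be the $K$-automorphisms of $L$ with $\bar\zeta=\zeta^{-1}$ and $\theta(\zeta^2)=\zeta$. Define
\[
\Psi:L\times L\to K\oplus L,\qquad\Psi(x,y)\coloneqq\big(\Tr_{L/K}(x\bar y),\,\theta(xy)\big),
\]
and let $t$ act as the identity on $K$. Then $\Psi(tx,ty)=t\Psi(x,y)$. The image of $\Psi$ spans $K\oplus L$ and does not contain $(1,0)$.
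\end{lemma}
\begin{proof}
The two automorphisms exist because $h$ is irreducible and has roots $\zeta,\dots,\zeta^{n-1}$. The identity $\Psi(tx,ty)=t\Psi(x,y)$ follows from $\zeta\bar\zeta=1$ and $\theta(\zeta^2)=\zeta$. In particular, the span of the image is a submodule.

As $L/K$ is separable, there is an $x\in L$ with $\Tr_{L/K}(x)\neq0$. Both coordinates of $\Psi(x,1)$ are then nonzero. Since $K$ and $L$ are non-isomorphic simple modules, this element generates $K\oplus L$.

Finally, if $\theta(xy)=0$, then $x=0$ or $y=0$, and so $\Psi(x,y)=0$.
\end{proof}

We now transfer these maps to the matrix algebra.

\begin{theorem}\label{thm:canonical}
Let $K$ be any field, and give $M_n(K)$ the canonical grading.
\begin{enumerate}
\item If $n\leq2$, the grading is linear.
\item If $n\geq3$ is not a power of the characteristic of $K$, there is a multilinear graded polynomial in $n+2$ variables whose image is a proper subset of $A_0$ that spans $A_0$. In particular, the grading is not linear.
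\end{enumerate}
\end{theorem}
\begin{proof}
The homogeneous components have dimension $n$, so the first statement follows from Lemma~\ref{lemma:plane}.

For the second, write $t^n-1=(t-1)^qh$ with $h(1)\neq0$. In characteristic zero $q=1$, and in characteristic $p$ the number $q$ is the largest power of $p$ dividing $n$. By assumption $q<n$, so $h$ is nonconstant. There are three cases:
\begin{enumerate}
\item[(a)] $q\geq2$;
\item[(b)] $q=1$ and $h$ is reducible;
\item[(c)] $q=1$ and $h$ is irreducible.
\end{enumerate}

In case (a), set $g_1\coloneqq(t-1)^q$ and $g_2\coloneqq h$. In case (b) the polynomial $h$ is separable, so $h=h_1h_2$ with $h_1,h_2$ coprime and nonconstant; set $g_1\coloneqq(t-1)h_1$ and $g_2\coloneqq h_2$. In both cases $t^n-1=g_1g_2$ with $g_1,g_2$ coprime, $g_1(1)=0$, $\deg g_1\geq2$ and $\deg g_2\geq1$.

Let $U\coloneqq K[t]/(g_1)$ and $V\coloneqq K[t]/(g_2)$, and let $\lambda:U\to K$ be evaluation at $1$. By the Chinese remainder theorem, $U\oplus V\cong A_0$ and $K\oplus V\cong K[t]/((t-1)g_2)$. Thus $U$ and $K\oplus V$ are quotients of $A_0$. Since $\lambda(tu)=\lambda(u)$, we have
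\[
\Phi\big(tu,(\beta,tv)\big)=t\,\Phi\big(u,(\beta,v)\big).
\]
Corollary~\ref{cor:modules} and Lemma~\ref{lemma:Phi} give the required polynomial.

In case (c), the characteristic does not divide $n$. Moreover $n$ is prime, since a divisor $1<l<n$ would give the factor $1+t+\dots+t^{l-1}$ of $h$. Now $A_0\cong K\oplus L$ with $L=K[t]/(h)$, and we conclude by Corollary~\ref{cor:modules} and Lemma~\ref{lemma:Psi}.
\end{proof}

\begin{cor}\label{cor:Q}
For every odd prime $n$ there is a multilinear graded polynomial on $M_n(\Q)$ whose values span the diagonal matrices and include no nonzero scalar matrix. Hence \cite[Conjecture~1]{CM23} fails over $\Q$ for every odd prime.
\end{cor}
\begin{proof}
This is case (c) above. The summand $K$ of $A_0\cong K\oplus L$ consists of the shift-invariant diagonal matrices, which are the scalars.
\end{proof}

\begin{example}
Let $n=3$, let $\omega\in K$ be a primitive cube root of unity, and put $w=\diag(1,\omega,\omega^2)$. In the notation of the proof of Proposition~\ref{prop:cyclic}, consider
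\[
f\coloneqq\frac19\sum_{a,b=0}^2\big(1+\omega^{-a}+\omega^{b}\big)P_{(a,b)}.
\]
At $x_1=\sum_j\alpha_jw^j$ and $x_2=\sum_j\beta_jw^j$, Equation~\eqref{eq:Pa} gives
\[
f=c\cdot\big(\alpha_0\beta_0I+\alpha_1\beta_0w+\alpha_0\beta_2w^2\big).
\]
Thus $w$ and $w^2$ are values of $f$, while $w+w^2=\diag(2,-1,-1)$ is not.
\end{example}

\begin{remark}
Suppose that $n\geq3$ is a power of the characteristic $p$. If $p$ is odd and $K$ contains a nonsquare $\nu$, the canonical grading is still not linear. Indeed, let $t$ act on $K[X,Y]$ by $X\mapsto X+Y$ and $Y\mapsto Y$. The linear forms are a module isomorphic to $K[t]/((t-1)^2)$. As $(t-1)^2X^2=2Y^2$, the quadratic forms are isomorphic to $K[t]/((t-1)^3)$, which embeds in $A_0$. Products of two linear forms span the quadratic forms but do not include $X^2-\nu Y^2$, so Corollary~\ref{cor:modules} applies. We leave open the other cases in which $n$ is a power of $p$.
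\end{remark}

Finally, we measure how far an image can be from its span. In the ungraded setting, Bre\v{s}ar--\v{S}emrl \cite{BS23} showed that a bounded number of values of a polynomial that is neither an identity nor central, added and subtracted, gives every traceless complex matrix. No bound independent of $n$ holds for graded polynomials.

\begin{theorem}\label{thm:width}
Let $K$ be algebraically closed of characteristic not dividing $n\geq2$, and let $k=\lceil\log_2n\rceil$. There is a multilinear graded polynomial $f$ whose image spans $A_0$ and has dimension at most $k+1$. Consequently, a general diagonal matrix is not a linear combination of fewer than $n/(k+1)$ values of $f$.
\end{theorem}
\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity and let $w=\diag(1,\zeta,\dots,\zeta^{n-1})$. Then $I,w,\dots,w^{n-1}$ is a basis of $A_0$ consisting of eigenvectors of $\sigma$. For $0\leq j<k$, the plane $U_j$ spanned by $I$ and $w^{2^j}$ is a direct summand of the module $A_0$, hence a quotient of it. Multiplication $U_0\times\dots\times U_{k-1}\to A_0$ commutes with the algebra automorphism $\sigma$. By Corollary~\ref{cor:modules}, there is an $f$ with
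\[
\Im f=\Big\{\prod_{j=0}^{k-1}\big(\alpha_jI+\beta_jw^{2^j}\big)\;\Big|\;\alpha_j,\beta_j\in K\Big\}.
\]
Binary expansion shows that this set contains $w^i$ for all $0\leq i<2^k$, so it spans $A_0$. It is a linear image of the cone over the Segre variety $(\mathbb P^1)^k$, so its dimension is at most $k+1$. The linear combinations of $r$ of its elements therefore form a set of dimension at most $r(k+1)$.
\end{proof}

\section{Arbitrary gradings}\label{section:general}

Throughout this section $K$ is algebraically closed of characteristic zero, and $A=M_n(K)$ is graded by an arbitrary group $\Gamma$. By Section~\ref{subsection:dual}, the trace form is nondegenerate on $A_e$. Hence $A_e$ has no nonzero nilpotent ideal, and
\[
A_e\cong M_{k_1}(K)\times\dots\times M_{k_s}(K).
\]
Let $\varepsilon_1,\dots,\varepsilon_s$ be the identity elements of the factors. On the $i$-th factor, the trace of $A$ equals $m_i\tr_i$, where $\tr_i$ is the usual trace of $M_{k_i}(K)$ and $m_i$ is a positive integer.

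The structural facts that we need also follow from the classification of gradings on matrix algebras \cite{BSZ01,BZ02}. We prove them directly.

\begin{lemma}\label{lemma:commutative}
Suppose that $A_e\cong K^s$.
\begin{enumerate}
\item All the $m_i$ are equal to the same number $m$, and the spaces $A_\gamma\varepsilon_i$ and $\varepsilon_jA_\gamma$ have dimension at most $1$.
\item In the basis $\varepsilon_1,\dots,\varepsilon_s$, the operator $W_\gamma\coloneqq mE_\gamma$ has $(j,i)$ entry $\dim\varepsilon_jA_\gamma\varepsilon_i$.
\end{enumerate}
In particular, $W_\gamma$ is a matrix of zeros and ones with at most one $1$ in each row and each column, and its transpose is $W_{\gamma^{-1}}$. For every $(j,i)$, some $W_\gamma$ has a $1$ in that position.
\end{lemma}
\begin{proof}
The trace form pairs $\varepsilon_jA_\gamma\varepsilon_i$ perfectly with $\varepsilon_iA_{\gamma^{-1}}\varepsilon_j$. Let $b$ be a nonzero element of the first space, and choose $b'$ in the second with $\tr(bb')\neq0$. Since $bb'\in K\varepsilon_j$, we may scale $b'$ so that $bb'=\varepsilon_j$. Then $b'b$ is an idempotent of nonzero trace in $K\varepsilon_i$, so $b'b=\varepsilon_i$ and $m_i=m_j$.

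If $b''\in A_\gamma\varepsilon_i$, then $b''b'\in A_e\varepsilon_j=K\varepsilon_j$, and so $b''=b''b'b\in Kb$. Thus $A_\gamma\varepsilon_i=Kb$, and symmetrically $\varepsilon_jA_\gamma=Kb$. As $A$ is simple, $\varepsilon_jA\varepsilon_i\neq0$ for all $i$ and $j$. Hence, for every pair $(j,i)$, an element $b$ as above exists in some degree $\gamma$. This proves (1).

For (2), compute $E_\gamma$ with a basis adapted to $A_\gamma=\bigoplus_{i,j}\varepsilon_jA_\gamma\varepsilon_i$. The element dual to $b\in\varepsilon_jA_\gamma\varepsilon_i$ is $b^*=b'/m$, so $b\varepsilon_lb^*=\delta_{il}\,\varepsilon_j/m$. This gives (2), and the remaining statements follow.
\end{proof}

\subsection{Two-dimensional and simple identity components}

\begin{prop}\label{prop:two}
If $A_e\cong K\times K$, then the grading is linear.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:commutative}, each component $A_\gamma=A_\gamma\varepsilon_1\oplus A_\gamma\varepsilon_2$ has dimension at most $2$. Now apply Lemma~\ref{lemma:plane}.
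\end{proof}

\begin{prop}\label{prop:simple}
If $A_e\cong M_k(K)$, then the grading is linear if and only if the ungraded L'vov--Kaplansky conjecture holds for $M_k(K)$.
\end{prop}
\begin{proof}
Giving all variables degree $e$ shows that linearity implies the conjecture for $M_k(K)$.

For the converse, let $D$ be the centralizer of $A_e$ in $A$. It is a graded subalgebra with $D_e=KI$, and multiplication gives an isomorphism $A_e\otimes D\cong A$. Thus $A_\gamma=A_eD_\gamma$. Let $d\in D_\gamma$ be nonzero. By the trace pairing, there are $a\in A_e$ and $d'\in D_{\gamma^{-1}}$ with $\tr(dad')\neq0$. Then $dd'$ is a nonzero scalar, so $d$ is invertible with inverse in $D_{\gamma^{-1}}$. It follows that $D_\gamma=Kd$. Choose such a generator $d_\gamma$ for every nonzero $D_\gamma$.

Let $f=\sum_\pi c_\pi x_{\pi(1)}\cdots x_{\pi(r)}$ be a nonzero multilinear graded polynomial of degree $\delta$, with $\deg x_i=\gamma_i$. We may assume that every $A_{\gamma_i}$ is nonzero, since otherwise $\Im f=0$. Whenever $c_\pi\neq0$, we have $d_{\gamma_{\pi(1)}}\cdots d_{\gamma_{\pi(r)}}=\kappa_\pi d_\delta$ for some nonzero scalar $\kappa_\pi$. Hence, for $a_i\in A_e$,
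\[
f(a_1d_{\gamma_1},\dots,a_rd_{\gamma_r})=\tilde f(a_1,\dots,a_r)\,d_\delta,
\qquad
\tilde f\coloneqq\sum_{c_\pi\neq0}c_\pi\kappa_\pi x_{\pi(1)}\cdots x_{\pi(r)}.
\]
If the image of the ungraded polynomial $\tilde f$ on $M_k(K)$ is a vector space, then so is $\Im f$.
\end{proof}

The ungraded conjecture is trivial for $k=1$, and for $k=2$ it holds over our field by \cite[Theorem~2]{KMR12}.

\subsection{No other grading is linear}

Recall the algebra $\mathcal E$ and the projection $\tau$ from Corollary~\ref{cor:algebra}.

\begin{lemma}\label{lemma:idempotents}
Suppose that $A_e$ is neither simple nor isomorphic to $K\times K$. Then there are nonzero idempotents $P,Q\in\mathcal E$ such that $\tau,P,Q$ are pairwise orthogonal.
\end{lemma}

We first deduce the main result of this section from the lemma.

\begin{theorem}\label{thm:general}
Suppose that $A_e$ is neither simple nor isomorphic to $K\times K$. Then there is a multilinear graded polynomial whose image on $A$ is not Zariski-closed. In particular, the grading is not linear.
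\end{theorem}
\begin{proof}
Let $P$ and $Q$ be as in Lemma~\ref{lemma:idempotents}. By Lemma~\ref{lemma:realizable}, the bilinear map
\[
F(a,b)\coloneqq\tau(a)\tau(b)+P(a)\tau(b)+\tau(a)Q(b)
\]
is realizable. Set $U\coloneqq KI\oplus\Im P$ and $V\coloneqq\Im Q$, and let $\lambda\coloneqq\frac1n\tr$. By orthogonality, $U\cap V=0$, the form $\lambda$ vanishes on $\Im P$ and on $\Im Q$, and the maps
\[
A_e\to U,\quad a\mapsto\tau(a)+P(a),\qquad\qquad A_e\to K\oplus V,\quad b\mapsto(\lambda(b),Q(b))
\]
are surjective. The map $F$ is the composite of these surjections with the map $\Phi$ of Lemma~\ref{lemma:Phi}. Hence $\Im F$ is a proper dense subset of $U\oplus V$. By Lemma~\ref{lemma:realizable}, it is the image of a multilinear graded polynomial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:idempotents}]
As $A_e$ is not simple, $s\geq2$. We distinguish two cases.

Suppose first that $A_e$ is not commutative. Write $A_e=Z\oplus S$, where $Z$ is the center and $S=\bigoplus_i\ker\tr_i$ is nonzero. Computing with the matrix units of the factors gives
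\[
E_e(a_1,\dots,a_s)=\sum_{i=1}^s\frac{\tr_i(a_i)}{m_i}\,\varepsilon_i.
\]
Thus $E_e$ vanishes on $S$ and multiplies $\varepsilon_i$ by the nonzero scalar $k_i/m_i$. The projection $\pi_Z$ onto $Z$ along $S$ is therefore a polynomial in $E_e$, and so lies in $\mathcal E$. Since $I\in Z$ and the trace vanishes on $S$, we have $\pi_Z\tau=\tau\pi_Z=\tau$. We take $P\coloneqq1-\pi_Z$ and $Q\coloneqq\pi_Z-\tau$. Their ranks are $\dim S\geq1$ and $s-1\geq1$.

Suppose now that $A_e\cong K^s$, so that $s\geq3$. We write operators as matrices in the basis $\varepsilon_1,\dots,\varepsilon_s$ and use Lemma~\ref{lemma:commutative}. All the entries of $\tau$ equal $1/s$. Hence $\Pi\coloneqq1-\tau$ is a rational symmetric matrix, and it projects onto the space $T$ of vectors with coordinate sum zero.

Choose $\gamma$ such that $W\coloneqq W_\gamma$ has $W_{21}=1$. Then $W_{22}=W_{23}=W_{31}=0$. Both $B\coloneqq\Pi W\Pi$ and its transpose $B^{\mathsf T}=\Pi W_{\gamma^{-1}}\Pi$ belong to $\mathcal E$ and preserve $T$.

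We claim that $B$ does not act on $T$ as a scalar. If it acted as $\alpha$, then $x^{\mathsf T}Wy=\alpha\,x^{\mathsf T}y$ for all $x,y\in T$. Take $x=\varepsilon_2-\varepsilon_3$. The choices $y=\varepsilon_1-\varepsilon_3$ and $y=\varepsilon_1-\varepsilon_2$ give
\[
1+W_{33}=\alpha\qquad\text{and}\qquad1+W_{32}=-\alpha.
\]
Adding them yields $2+W_{32}+W_{33}=0$. This is impossible in characteristic zero, as the entries of $W$ are $0$ or $1$.

It follows that one of $B+B^{\mathsf T}$ and $B-B^{\mathsf T}$, call it $B'$, is not scalar on $T$. A rational symmetric or skew-symmetric matrix is diagonalizable over $\overline\Q\subseteq K$. So $B'|_T$ is diagonalizable with at least two distinct eigenvalues. Its projections onto two different eigenspaces are $g(B')|_T$ and $h(B')|_T$ for some polynomials $g,h$. The operators $P\coloneqq g(B')\Pi$ and $Q\coloneqq h(B')\Pi$ lie in $\mathcal E$ and have the required properties.
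\end{proof}

\end{document}
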